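\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The genus of arithmetic groups over function fields}
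\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of a group in a given family consists of the members of the
family that have the same finite quotients. We show that a higher rank
$S$-arithmetic subgroup of a simple group over a global function field has
finite genus if it has the congruence subgroup property. Moreover, every
finitely generated residually finite group with the same finite quotients
embeds in one of finitely many $S$-arithmetic groups. When a unipotent
radical is allowed, the genus can be infinite.
\end{abstract}
\maketitle

\section{Introduction}

Only finitely many curves over a finite field have a given zeta function.
A global function field is therefore determined, up to a finite ambiguity,
by the list of its completions. For a finitely generated group $\Gamma$ the
part of this list is played by the profinite completion $\wh\Gamma$.
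Grunewald, Pickel and Segal \cite{GPS80} proved the corresponding
finiteness theorem for polycyclic-by-finite groups, and Aka proved the
following.

\begin{thm*}[\cite{Aka12}]
Consider the higher rank $S$-arithmetic subgroups of simply connected,
absolutely almost simple groups over number fields. If one of them has the
congruence subgroup property, then up to isomorphism only finitely many of
them share its profinite completion.
\end{thm*}

Following Grunewald and Zalesskii \cite{GZ11}, we write $g(\cC,\Gamma)$ for
the set of isomorphism classes of groups $\Lambda$ in a family $\cC$ with
$\wh\Lambda\cong\wh\Gamma$, and call it the \emph{genus} of $\Gamma$. The
first of their problems is to decide, for natural families, whether the
genus is finite.

Over number fields much more is now known. Kammeyer, Kionke and K\"ohl
\cite{KKK24}, building on \cite{KK21}, showed that the covolume of a higher
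rank lattice is a profinite invariant, given a precise form of the
congruence subgroup property. McReynolds and Spitler \cite{MS26}, extending
the method of \cite{BMRS20}, showed that any finitely generated residually
finite group with the completion of such a lattice virtually embeds in an
$S$-arithmetic group. All of this is in characteristic zero. Over function
fields, Lubotzky \cite{Lub14} found arithmetic groups with isomorphic
completions and different finiteness properties, but to our knowledge the
finiteness of the genus has remained open. This is the problem treated here.

Let $\cA$ be the family of groups that have a subgroup of finite index
isomorphic to an $S$-arithmetic subgroup of $G(k)$, where:
\begin{enumerate}
\item $k$ is a global function field, of any characteristic;
\item $G$ is a simply connected, absolutely almost simple $k$-group;
\item $S$ is a finite set of places at each of which $G$ is isotropic, and
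$\sum_{v\in S}\rank_{k_v}G\geq2$.
\end{enumerate}
We prove:

\begin{thm}\label{thm:genus}
If $\Gamma\in\cA$ has the congruence subgroup property (see
\ref{sub:CSP}), then $g(\cA,\Gamma)$ is finite.
\end{thm}

Serre's conjecture predicts that the hypothesis always holds. It does hold
when $\rank_kG\geq2$ \cite{Rag76,PR83}; see \cite{PR08} for further cases.
When it is dropped we obtain a weaker conclusion:

\begin{thm}\label{thm:comm}
For every $\Gamma\in\cA$, the groups in $g(\cA,\Gamma)$ lie in finitely
many commensurability classes.
\end{thm}

Theorem \ref{thm:genus} follows from our main result, in which the
competing groups are not assumed to be arithmetic, or even linear.

\begin{thm}\label{thm:main}
Let $\Gamma\in\cA$ have the congruence subgroup property. There are finitely
many groups $\Lambda_1,\dots,\Lambda_r\in\cA$ with the following property.
For every finitely generated residually finite group $\Delta$ with
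$\wh\Delta\cong\wh\Gamma$ there is a group $\Lambda$, isomorphic to some
$\Lambda_i$, such that
\[
\Delta\leq\Lambda\leq\wh\Delta
\]
and the kernel of $\wh\Lambda\to\wh\Delta$ is the congruence kernel of
$\Lambda$.
\end{thm}

When this congruence kernel is trivial, $\Delta\leq\Lambda$ is a
\emph{Grothendieck pair}: the inclusion induces an isomorphism of profinite
completions. The next statement is the function field counterpart of
\cite[Theorem 1.1(a)]{MS26}. We do not decide whether $\Delta$ can be a
proper subgroup in it.

\begin{cor}\label{cor:SLn}
Let $n\geq3$. A finitely generated residually finite group $\Delta$ with the
same finite quotients as $\SL_n(\bF_q[t])$ embeds in $\SL_n(\bF_q[t])$ so as
to form a Grothendieck pair.
\end{cor}

The theorem of \cite{KKK24} also has a counterpart. In \ref{sub:volume} we
fix a Haar measure $\nu$ on each local group $G(k_v)$, and hence on
$G_S=\prod_{v\in S}G(k_v)$. It depends only on the local field and the
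local group.

\begin{thm}\label{thm:volume}
Let $(k,G,S)$ and $(k',G',S')$ satisfy \textup{(1)--(3)} and have trivial
congruence kernels. If arithmetic subgroups $\Gamma\leq G(k)$ and
$\Lambda\leq G'(k')$ satisfy $\wh\Gamma\cong\wh\Lambda$, then
$\nu(G_S/\Gamma)=\nu(G'_{S'}/\Lambda)$.
\end{thm}

In view of Theorem \ref{thm:genus} and of \cite{GPS80}, one might expect
finiteness for arithmetic subgroups of arbitrary linear algebraic groups.
Over function fields this is false, even up to commensurability.

\begin{thm}\label{thm:infinite}
For every prime $p$ there are infinitely many pairwise non-commensurable
groups with isomorphic profinite completions, each of which has property
\textup{(T)} and is an $S$-arithmetic subgroup of a connected linear
algebraic group over $\bF_p(t)$, with $S=\{0,\infty\}$.
\end{thm}

The same feature of characteristic $p$ lies behind Theorem
\ref{thm:infinite} and behind the main difficulty in Theorem
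\ref{thm:main}: the field $\bF_q((t))$ has uncountably many automorphisms.
Consequently the representations of $\Delta$ that are visible in
$\wh\Delta$ are never rigid, whereas \cite{BMRS20} and \cite{MS26} rest on
rigid representations. We count valuations instead of representations. The
group $\wh\Delta$ can account for only countably many valuations of a trace
field of $\Delta$, and this forces the trace field to be global. Pink's
strong approximation theorem then matches its places with the factors of
$\wh\Delta$.

Two techniques are taken from \cite{Aka12}. One is the use of superrigidity
to read off local information when the congruence subgroup property is not
available. The other is the comparison of covolumes by means of Pink's local
rigidity theorem and Prasad's formula.

Section \ref{sec:prelim} fixes notation and lists the results that we
quote. Theorem \ref{thm:comm} is proved in \S\ref{sec:comm}. Section
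\ref{sec:examples} is devoted to examples and contains the proof of Theorem
\ref{thm:infinite}. In \S\ref{sec:within} we fix the algebraic group and
study the compact open subgroups that can occur; there we also prove Theorem
\ref{thm:volume}. In \S\ref{sec:global} we attach a global field to an
abstract group $\Delta$. Theorems \ref{thm:main} and \ref{thm:genus} and
Corollary \ref{cor:SLn} are deduced in \S\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Fields and algebraic groups}
All local and global fields have positive characteristic. For a global field
$k$ we denote by $V^k$ its set of places, by $k_v$ and $\cO_v$ the
completion at $v$ and its valuation ring, and by $\bA_k^S$ the ring of
adeles without the components in $S$. The residue field at $v$ has
$q_v=p^{\deg v}$ elements. We write $\pi_v$ for projection to the
$v$-component.

A \emph{pair} $(F,G)$ consists of a field $F$ and a simply connected,
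absolutely almost simple $F$-group $G$. For a field embedding $\sigma$ we
write ${}^\sigma G$ for the base change, and $\sigma$ also for the induced
map on points. An \emph{isomorphism of pairs} $(F,G)\to(F',G')$ is a field
isomorphism $\sigma$, continuous if the fields are local, together with an
isomorphism ${}^\sigma G\to G'$.

An \emph{adjoint group} always means an absolutely simple adjoint group. Let
$\ad:G\to G^{\ad}$ be the adjoint quotient. The commutator map of $G$
factors through a morphism $G^{\ad}\times G^{\ad}\to G$ defined over $F$.
For a subgroup $\Sigma$ of $G^{\ad}(F)$ we let $\Sigma^\sharp\leq G(F)$ be
the group generated by the image of $\Sigma\times\Sigma$. Thus
$(\ad K)^\sharp=[K,K]$ for $K\leq G(F)$. An isogeny between adjoint groups
is bijective on points over an algebraically closed field. Over a local
field, a finite morphism induces a proper map on points.

\subsection{Triples and local isomorphisms}
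We call $(k,G,S)$ a \emph{triple} if it satisfies conditions (1)--(3) of the
introduction. An isomorphism of triples is an isomorphism of pairs that
respects the sets of places. The $S$-arithmetic subgroups of $G(k)$ are the
\emph{arithmetic subgroups} of the triple. They are lattices in $G_S$, and
they are finitely generated \cite{Beh98}. Two groups are
\emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{defn}
A \emph{local isomorphism} from $(k,G,S)$ to $(k',G',S')$ is a bijection
$w\mapsto w'$ from $V^k\setminus S$ to $V^{k'}\setminus S'$, together with
isomorphisms of pairs $(k_w,G)\to(k'_{w'},G')$. We identify it with the
resulting map
\[
\iota:\prod_{w\notin S}G(k_w)\longrightarrow\prod_{v\notin S'}G'(k'_v).
\]
\end{defn}

\subsection{The congruence subgroup property}\label{sub:CSP}
Finitely generated groups have the same finite quotients exactly when their
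profinite completions are isomorphic. If $\Delta$ is residually finite and
$U\leq\wh\Delta$ is open, then $U$ is the profinite completion of
$\Delta\cap U$.

By strong approximation \cite{Pra77}, $G(k)$ is dense in $G(\bA_k^S)$ for
every triple. So for an arithmetic subgroup $\Gamma$ the natural map
\[
c_\Gamma:\wh\Gamma\longrightarrow G(\bA_k^S)
\]
has open image. If $\Gamma=G(k)\cap U$ with $U$ compact and open, the kernel
of $c_\Gamma$ does not depend on $U$. It is the \emph{congruence kernel} of
the triple. A member of $\cA$ determines its triple up to isomorphism
(Theorem \ref{thm:super} below), so we may speak of its congruence kernel.
It has the \emph{congruence subgroup property} if this kernel is finite. In
that case its profinite completion has an open normal subgroup isomorphic to
a compact open subgroup of $G(\bA_k^S)$. For $G=\SL_n$ with $n\geq3$ the
congruence kernel is trivial \cite{BMS67}.

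\subsection{Theorems of Riehm, Pink and Margulis}

\begin{thm}[Riehm \cite{Rie70}]\label{thm:riehm}
Let $(F,G)$ be a pair with $F$ local. Every non-central normal subgroup of
an open subgroup of $G(F)$ is open.
\end{thm}

Let $F$ be a finite direct sum of local fields, or of global fields, and let
$H$ be an adjoint group over $F$, that is, one over each summand. Write
$\widetilde H$ for its simply connected cover. Let $\Sigma\leq H(F)$ be
Zariski dense in each factor. We assume that $\Sigma$ is compact in the
local case and finitely generated in the global case.

A \emph{model} of $\Sigma$ consists of a semisimple subring $E\subset F$
over which $F$ is finite (closed, in the local case), an adjoint group $H_0$
over $E$, and an isogeny $\varphi:H_0\times_EF\to H$ with
$\Sigma\subset\varphi(H_0(E))$. We call $\Sigma$ \emph{minimal} if in every
model $E=F$ and $\varphi$ is an isomorphism. Pink asks that $\varphi$ have
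nowhere vanishing derivative. This gives the same notion of minimality,
since a Frobenius factor of $\varphi$ can be absorbed into $E$.

\begin{thm}[Pink]\label{thm:pink}
\leavevmode
\begin{enumerate}
\item There is a model in which $\varphi^{-1}(\Sigma)\leq H_0(E)$ is minimal
\cite[Theorem 3.6]{Pin98}.
\item In the local case, if $\Sigma$ is minimal then $\Sigma^\sharp$ has
open closure in $\widetilde H(F)$ \cite[Theorem 0.2]{Pin98}.
\item In the global case, let $T$ be the finite set of places at which
$\Sigma$ is unbounded. If $\Sigma$ is minimal then $\Sigma^\sharp$ has open
closure in $\widetilde H(\bA_F^T)$ \cite[Theorem 0.2]{Pin00}.
\item Let $(F_1,G_1)$ and $(F_2,G_2)$ be pairs over local fields. A
topological isomorphism between compact open subgroups of $G_1(F_1)$ and
$G_2(F_2)$ agrees near the identity with an isomorphism of pairs
\cite[Corollary 0.3]{Pin98}.
\end{enumerate}
\end{thm}

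\begin{thm}[Superrigidity; {\cite[Chapter VIII, Theorem C]{Mar91}},
\cite{Ven88}]\label{thm:super}
Let $\Gamma$ be an arithmetic subgroup of a triple $(k,G,S)$, let $H$ be an
adjoint group over a field $F$, and let $f:\Gamma\to H(F)$ have Zariski
dense image. Then $f=\varphi\circ\sigma\circ\ad$ for an embedding
$\sigma:k\to F$ and an isogeny $\varphi:{}^\sigma G^{\ad}\to H$. An
isomorphism between arithmetic subgroups of two triples agrees, on a
subgroup of finite index, with an isomorphism of the triples.
\end{thm}

\subsection{A lemma on zeta functions}

\begin{lem}\label{lem:zeta}
Let $\cL$ be a finite product of global fields of characteristic $p$, with
constant fields of orders $p^{d_i}$ and with genera $g_i$. Let $T$ be a
finite set of places of $\cL$. The function
$Z(u)=\prod_{v\notin T}(1-u^{\deg v})^{-1}$ determines the number of factors
of $\cL$ and the numbers
\[
\sum_id_i,\qquad\sum_id_ig_i,\qquad\sum_{v\in T}\deg v.
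\]
In particular it determines $(\cL,T)$ up to finitely many possibilities.
\end{lem}

\begin{proof}
By Weil's theorem,
\[
Z(u)=\prod_{v\in T}(1-u^{\deg v})\cdot
\prod_i\frac{P_i(u^{d_i})}{(1-u^{d_i})(1-(pu)^{d_i})},
\]
where $P_i(u^{d_i})$ is a polynomial of degree $2d_ig_i$ whose zeros lie on
$|u|=p^{-1/2}$. The number of factors is the order of the pole at $u=1/p$.
The three sums are found by counting zeros and poles on the circles of radii
$p^{-1}$, $p^{-1/2}$ and $1$. Finally, there are finitely many function
fields of given genus and constant field, and each has finitely many places
of bounded degree.
\end{proof}

\section{Finiteness up to commensurability}\label{sec:comm}

Theorem \ref{thm:comm} rests on the fact that the profinite completion sees
every place outside $S$.

\begin{prop}\label{prop:local}
Let $\Gamma$ and $\Lambda$ be arithmetic subgroups of triples $(k,G,S)$ and
$(k',G',S')$, and let $\Phi:\wh\Gamma\to\wh\Lambda$ be an isomorphism. There
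is a local isomorphism $\iota$ between the triples such that
\[
\ad\circ\, c_\Lambda\circ\Phi=\ad\circ\,\iota\circ c_\Gamma.
\]
\end{prop}

We first deduce the theorem, and return to the proposition in
\ref{sub:prooflocal}.

\subsection{Locally isomorphic triples}\label{sub:triples}
The automorphism group of the Dynkin diagram of $G$ is the symmetric group
on $e$ letters, with $e\in\{1,2,3\}$. The Galois action on the diagram
defines an \'etale $k$-algebra $\cL$ of degree $e$. This algebra determines
the quasi-split inner form of $G$. Let $\ell$ be a factor of $\cL$ of
largest degree; the other factors are copies of $k$. For a function field
$k$ of genus $g$ with $q$ constants, put $D_k=q^{2g-2}$.

In characteristic $2$ or $3$, wild ramification in $S$ can give infinitely
many algebras $\cL$ that are unramified outside $S$. So it is not enough to
know where $G$ has good reduction, and we use the zeta function of $\cL$.

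\begin{lem}\label{lem:triples}
Up to isomorphism, only finitely many triples are locally isomorphic to a
given triple $(k,G,S)$. They all have the same absolute type and the same
values of $D_k$, $[\ell:k]$ and $D_\ell$.
\end{lem}

\begin{proof}
Let $(k',G',S')$ be such a triple, with \'etale algebra $\cL'$. It has the
same characteristic and absolute type. At corresponding places we have
$k_w\cong k'_{w'}$ and $\cL\otimes k_w\cong\cL'\otimes k'_{w'}$. Apply Lemma
\ref{lem:zeta} to $(k',S')$, and to $\cL'$ with the places above $S'$. This
gives the second assertion. It also leaves finitely many possibilities for
$(k',S')$ and for the ring $\cL'$, and we fix one of them.

There are finitely many $k'$-algebra structures of degree $e$ on $\cL'$.
Indeed, generators of $k'$ must go to functions of bounded degree, and there
are finitely many of these. We may therefore also fix the quasi-split inner
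form $G_0$ of $G'$.

The group $G'$ is the twist of $G_0$ by a class in $H^1(k',G_0^{\ad})$, and
this class is trivial at every place where $G'$ is quasi-split. Choose $D$
such that $G$ is quasi-split at all places of degree greater than $D$. Then
the class is trivial outside the finite set
$T=S'\cup\{v:\deg v\leq D\}$. The map
\[
H^1(k',G_0^{\ad})\longrightarrow\prod_{v\notin T}H^1(k'_v,G_0^{\ad})
\]
has finite fibres (\cite[Appendix B]{BP89}, \cite[Theorem 1.3.3]{Con12}), so
there are finitely many choices for $G'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm} assuming Proposition
\ref{prop:local}}
Let $\Lambda\in\cA$ and $\wh\Lambda\cong\wh\Gamma$. A small enough open
subgroup of the common completion meets both $\Gamma$ and $\Lambda$ in
arithmetic subgroups of their triples. By Proposition \ref{prop:local} these
triples are locally isomorphic. By Lemma \ref{lem:triples} there are
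finitely many possibilities for the triple of $\Lambda$, and each triple
gives one commensurability class.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sub:prooflocal}
Let $U$ be a compact open subgroup of $G(\bA_k^S)$. A \emph{local
representation} of $U$ is a continuous homomorphism $f:U\to H(F)$ with
Zariski dense image, where $H$ is an adjoint group over a local field $F$.

\begin{lem}\label{lem:localrep}
Every local representation of $U$ has the form
\[
f=\varphi\circ\sigma\circ\ad\circ\,\pi_w
\]
for a unique place $w=w(f)\notin S$, a continuous embedding
$\sigma:k_w\to F$ and an isogeny $\varphi:{}^\sigma G^{\ad}\to H$. If
$f(U)^\sharp$ has open closure in $\widetilde H(F)$, then $\sigma$ and
$\varphi$ can be taken to be isomorphisms.
\end{lem}

\begin{proof}
Put $U^w=U\cap G(k_w)$. These groups are normal in $U$, they commute with
one another, and their product is open. By normality, each $f(U^w)$ is
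trivial or Zariski dense. Two dense subgroups of $H$ cannot commute, and
$f(U)$ is infinite. So exactly one $f(U^w)$ is non-trivial, and it has
finite index in $f(U)$. This singles out $w$. By Theorem \ref{thm:riehm} the
kernel of $f$ on $U^w$ is central, and $[U^w,U^w]$ is open in $U^w$.

Suppose first that the closure $C$ of $f(U)^\sharp$ is open. The group $C$
is compact, and $\ad C$ has finite index in $f(U)$ because it contains
$f([U^w,U^w])$. The maps $f:U^w\to f(U)$ and $\ad:C\to f(U)$ thus have
finite kernels and open images. They yield an isomorphism between open
subgroups of $U^w$ and of $C$. By Theorem \ref{thm:pink}(4) there are
isomorphisms $\sigma$ and $\varphi$ such that $f$ agrees with
$f'=\varphi\circ\sigma\circ\ad\circ\,\pi_w$ on an open subgroup of $U^w$.
Hence $f=f'$ on an open normal subgroup $V$ of $U$. For $u\in U$ the element
$f(u)^{-1}f'(u)$ centralizes the Zariski dense group $f(V)$, so it is
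trivial.

In general, Theorem \ref{thm:pink}(1) factors $f$ through a local
representation $U\to H_0(E)$ with minimal image. It is continuous because
$H_0(E)\to H(F)$ is injective and proper. By Theorem \ref{thm:pink}(2) the
first case applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $v\notin S'$ let $f_v=\ad\circ\,\pi_v\circ c_\Lambda\circ\Phi$. By
Theorem \ref{thm:super}, the restriction of $f_v$ to $\Gamma$ is given by an
embedding $k\to k'_v$ and an isogeny. The embedding defines a place $w$ of
$k$. As $f_v(\Gamma)$ is bounded, $\Gamma$ is bounded at $w$, and so
$w\notin S$. By continuity $f_v$ factors through a local representation of
$U=c_\Gamma(\wh\Gamma)$.

Its image is $\ad K$, where $K=\pi_v c_\Lambda(\wh\Lambda)$ is open in
$G'(k'_v)$, and $[K,K]$ is open by Theorem \ref{thm:riehm}. Lemma
\ref{lem:localrep} gives an isomorphism of pairs
$\iota_v:(k_w,G)\to(k'_v,G')$ with
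\[
f_v=\ad\circ\,\iota_v\circ\pi_w\circ c_\Gamma.
\]
In particular $\ker f_v=\ker(\ad\circ\,\pi_w\circ c_\Gamma)$. Since
$c_\Gamma$ and $c_\Lambda$ have open images, on either side distinct places
give distinct kernels. So $v\mapsto w$ is injective, and the same argument
for $\Phi^{-1}$ shows that it is surjective.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Moving the set of places}
As over number fields \cite{Aka12}, one can vary $S$. Take $k=\bF_p(t)$ and
$S_a=\{0,1,a,\infty\}$ with $a\in\bF_p\setminus\{0,1\}$. The completion of
$\SL_3(\cO_{S_a})$ is $\prod_{v\notin S_a}\SL_3(\cO_v)$, which up to
isomorphism does not depend on $a$. By Theorem \ref{thm:super}, two of these
groups are commensurable only if their sets of places are equivalent under
$\PGL_2(\bF_p)$. The cross-ratio shows that this genus meets at least
$(p-2)/6$ commensurability classes. So there is no uniform bound in Theorems
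\ref{thm:genus} and \ref{thm:comm}.

\subsection{An infinite genus}
Let $A=\bF_p[t,t^{-1}]$ and $K=\bF_p(t)$. Let $J\leq\SL_5(A)$ be the group
of block matrices
\[
\begin{pmatrix}1&x&a\\0&g&y\\0&0&1\end{pmatrix},\qquad
g\in\SL_3(A),\quad x,y\in A^3,\quad a\in A.
\]
Write $z(a)$ for the central element with $g=1$ and $x=y=0$. For $m\geq0$
put
\[
\partial_m=t^{-pm}\frac{d}{dt},\qquad\phi_m=1+\partial_m.
\]
Since $\partial_m^p=0$, the map $\phi_m$ is an automorphism of the additive
group of $A$. We use it to glue two copies of $J$ along their centres:
\[
\Gamma_m=(J\times J)/W_m,\qquad W_m=\{(z(a),z(\phi_ma)):a\in A\}.
\]

The map $\phi_m$ is linear over $B=\bF_p[t^p,t^{-p}]$, and $A$ is a free
$B$-module of rank $p$. By Weil restriction, $J\times J$ is the group of
$B$-points of a smooth affine group scheme with connected fibres. The
subgroup $W_m$ is a direct summand of a central vector group in this scheme.
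So $\Gamma_m$ is the group of $B$-points of the quotient scheme. It is
therefore an $S$-arithmetic subgroup of a connected linear algebraic group
over $\bF_p(t^p)\cong\bF_p(t)$, with $S=\{0,\infty\}$.

The group $\SL_3(A)$ has property (T), and the pair
$(\SL_3(A)\ltimes A^3,A^3)$ has relative property (T) \cite{Sha99}. Hence
$J/z(A)$ has property (T). So does its perfect central extension $J$
\cite[\S1.7]{BHV08}, and therefore so does $\Gamma_m$. Theorem
\ref{thm:infinite} now follows from the next two propositions.

\begin{prop}
We have $\wh{\Gamma_m}\cong\wh{\Gamma_0}$ for all $m$.
\end{prop}

\begin{proof}
Let $M$ be a normal subgroup of finite index in $J$. It meets $\SL_3(A)$ in
a congruence subgroup. It meets each of the two groups of vectors $x$ and
$y$ in an $\SL_3(A)$-invariant subgroup of finite index. Such a subgroup has
the form $IA^3$ for a non-zero ideal $I$, because $\SL_3(A)$ generates the
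ring $M_3(A)$. Taking commutators gives $z(I)\subset M$. So $M$ contains a
principal congruence subgroup, and $\wh J$ is the group of the same block
matrices over $\wh A=\prod_{v\neq0,\infty}\cO_v$.

The derivation $\partial_m$ extends continuously to $\wh A$. Thus
$\wh{\Gamma_m}$ is the quotient of $\wh J\times\wh J$ by the graph of
$\phi_m$ on $\wh A$.

Let $f=t^{pm+1}$, so that $\partial_mf=1$. Let $\bF_v\subset\cO_v$ be the
field of constants, and let $t(v),f(v)\in\bF_v$ be the values at $v$. Since
$df/dt$ is a unit, both $t-t(v)$ and $f-f(v)$ are uniformizers. There is a
continuous $\bF_v$-automorphism $\sigma_v$ of $\cO_v$ that takes the first
to the second, and it satisfies $\sigma_v\partial_0=\partial_m\sigma_v$. The
ring automorphism $\sigma=(\sigma_v)$ of $\wh A$ therefore satisfies
$\sigma\phi_0=\phi_m\sigma$. Acting on matrix entries in both copies of
$\wh J$, it carries the graph of $\phi_0$ to the graph of $\phi_m$.
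\end{proof}

\begin{prop}
A commensurability class contains $\Gamma_m$ for only finitely many $m$.
\end{prop}

\begin{proof}
Let $N_m\leq\Gamma_m$ be the image of the matrices with $g=1$, and let $Z_m$
be the image of $z(A)\times z(A)$. The two copies of $z$ give injections
$z_1,z_2:A\to Z_m$. We have $\Gamma_m/N_m=L:=\SL_3(A)^2$. The $L$-module
$V=N_m/Z_m$ has four summands, namely the standard module of each factor and
its dual.

Let $\Gamma'$ have finite index in $\Gamma_m$. By Zariski density,
$\Gamma'\cap N_m$ is the largest normal $p$-subgroup of $\Gamma'$. Its
centre is $\Gamma'\cap Z_m$. Hence an isomorphism $\alpha$ between subgroups
of finite index in $\Gamma_m$ and $\Gamma_n$ induces isomorphisms
$\alpha_L$ and $\alpha_V$ between subgroups of finite index in $L$ and in
$V$.

Choose a product $L_1\times L_2$ of finite index in the domain of
$\alpha_L$. In each factor $\PGL_3$ of the target, the images of $L_1$ and
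$L_2$ are commuting normal subgroups of a Zariski dense group, so one of
them is trivial. By Theorem \ref{thm:super}, on a subgroup of finite index
$\alpha_L$ is a permutation of the factors followed by two automorphisms of
the pair $(K,\SL_3)$. Such maps form a finite group modulo conjugation by
$\GL_3(K)^2$.

Suppose that the proposition fails. By the pigeonhole principle there are
then $m\neq n$ and an $\alpha$ for which $\alpha_L$ is conjugation by some
$h\in\GL_3(K)^2$ on a subgroup $L'$ of finite index. The additive map
$\beta=h^{-1}\alpha_V$, with values in $V\otimes K$, commutes with the ring
of operators generated by $L'$.

The group $L'$ contains the elementary matrices $e_{ij}(a)$ of each factor
for $a$ in a non-zero ideal. For distinct $i,j,l$, the operator
$(e_{ij}(a)-1)(e_{jl}(b)-1)$ acts as $abE_{il}$ on one standard summand and
as zero on the other three summands. The product in the opposite order does
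the same for the dual summand, with $E_{li}$ in place of $E_{il}$. So the
ring contains $M_3(I)$, acting on any one summand, for some ideal $I\neq0$.
It follows that on each summand $\beta$ is multiplication by an element of
$K^\times$, after restriction to $I'A^3$ for a suitable ideal $I'\neq0$.

The element $h$ preserves the pairings between dual summands. Taking
commutators, we find $u_1,u_2\in K^\times$ with
\[
\alpha(z_i(a))=z_i(u_ia)\qquad(i=1,2)
\]
for all $a$ in a non-zero ideal. Apply $\alpha$ to the relation
$z_1(a)z_2(\phi_ma)=1$. We obtain $u_2\phi_m(a)=\phi_n(u_1a)$ for all $a$ in
a smaller non-zero ideal. Both sides are differential operators of order one
in $a$, so their coefficients agree:
\[
u_2t^{-pm}=u_1t^{-pn},\qquad u_2=u_1+t^{-pn}\frac{du_1}{dt}.
\]
Eliminating $u_2$ gives $u_1^{-1}\,du_1/dt=t^{pm}-t^{pn}$. The left side
vanishes at infinity, while the right side is a non-zero polynomial. This is
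a contradiction.
\end{proof}

\section{Finiteness within a commensurability class}\label{sec:within}

We use the standard properties of parahoric subgroups \cite{Tit79}. An
isomorphism of pairs over local fields preserves parahoric subgroups and
hyperspecial subgroups.

\subsection{Compact open subgroups}

\begin{lem}\label{lem:open}
Fix triples $(k,G,S)$ and $(k',G',S')$, and a topologically finitely
generated compact open subgroup $U\leq G(\bA_k^S)$. The compact open
subgroups of $G'(\bA_{k'}^{S'})$ of the form $\iota(U)$, with $\iota$ a
local isomorphism, fall into finitely many $G'^{\ad}(k')$-conjugacy classes.
\end{lem}

\begin{proof}
Let $T$ and $T'$ be the sets of places of degree at most $D$ outside $S$ and
$S'$. Every local isomorphism takes $T$ to $T'$. For large $D$ we have
\[
U=U_T\times\prod_{w\notin S\cup T}P_w,
\]
where each $P_w$ is hyperspecial and $U_T$ has some finite index $m$ in a
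product $P_T$ of parahoric subgroups. The group $\iota(U)$ has a
decomposition of the same kind.

There are finitely many conjugacy classes of parahoric subgroups at each
place of $T'$. The group $\iota(P_T)$ is topologically finitely generated,
so it has finitely many open subgroups of index $m$. At each remaining place
the hyperspecial subgroups are conjugate under the adjoint group. Hence the
groups $\iota(U)$ form finitely many classes under
$G'^{\ad}(\bA_{k'}^{S'})$.

Their normalizers in this adelic group are open. For an open subgroup $M$
the set $G'^{\ad}(k')\backslash G'^{\ad}(\bA_{k'}^{S'})/M$ is finite
\cite[Theorem 1.3.1]{Con12}, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:normalizer}
Let $(k,G,S)$ be a triple and let $U\leq G(\bA_k^S)$ be compact and open.
Let $\cN$ be the group of automorphisms of the triple that preserve $U$.
Then $\ad(G(k)\cap U)$ has finite index in $\cN$.
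\end{lem}

\begin{proof}
The field $k$ and the Dynkin diagram have finitely many automorphisms, so
$\cN_0=\cN\cap G^{\ad}(k)$ has finite index in $\cN$.

For $v\notin S$, the group $\cN_0$ preserves the fixed set of $\pi_v(U)$ in
the building of $G(k_v)$. This set is non-empty. It is bounded, since an
open subgroup lies in no proper parabolic subgroup. For almost all $v$ it is
the single vertex whose stabilizer is $G^{\ad}(\cO_v)$. So $\cN_0$ lies in a
compact subgroup of $G^{\ad}(\bA_k^S)$, and is therefore discrete in
$G^{\ad}_S$.

The subgroup $\ad(G_S)$ is closed, normal and cocompact in $G^{\ad}_S$
\cite[I.2.3]{Mar91}. Hence $\ad(G(k)\cap U)$ is a lattice in $G^{\ad}_S$,
and it has finite index in every discrete group containing it.
\end{proof}

\subsection{Covolume}\label{sub:volume}
Let $(F,G)$ be a pair over a local field. Prasad \cite{Pra89} attaches to
each parahoric subgroup $P\leq G(F)$ an explicit positive number $e(P)$,
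which depends only on the isomorphism class of $(F,G,P)$. Let $\nu$ be the
Haar measure on $G(F)$ that gives an Iwahori subgroup $I$ the mass
$e(I)^{-1}$.

Let $P=\prod_{w\notin S}P_w$ be a compact open subgroup of $G(\bA_k^S)$ with
all $P_w$ parahoric. In this normalization \cite[Theorem 3.7]{Pra89} reads
\begin{equation}\label{eq:prasad}
\nu\bigl(G_S/(G(k)\cap P)\bigr)=
D_k^{\dim G/2}\bigl(D_\ell/D_k^{[\ell:k]}\bigr)^{s/2}\,
\tau(G)\prod_{w\notin S}e(P_w).
\end{equation}
Here $\ell$ is as in \ref{sub:triples}, and $s$ depends only on the absolute
type and on $[\ell:k]$. The Tamagawa number $\tau(G)$ equals $1$ by the
theorem of Gaitsgory and Lurie \cite{GL}.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
We identify $\wh\Gamma$ and $\wh\Lambda$ with compact open subgroups $U$ and
$U'$ of the adelic groups. Then $\Gamma=G(k)\cap U$ and
$\Lambda=G'(k')\cap U'$. Let $\Phi:U\to U'$ be an isomorphism, and let
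$\iota$ be given by Proposition \ref{prop:local}.

The maps $\Phi$ and $\iota$ agree modulo the centre, so they agree on the
closure $U_1$ of $[U,U]$. By the normal subgroup theorem \cite{Mar91},
$\Gamma$ has finite abelianization, so $U_1$ is open. Choose $P\supset U$ as
above. Then $P'=\iota(P)$ is a product of parahoric subgroups that contains
the open group $\Phi(U_1)$ with index $[P:U_1]$.

By Lemma \ref{lem:triples}, the right side of \eqref{eq:prasad} has the same
value $c$ for $P$ and for $P'$. By strong approximation, indices of compact
open subgroups equal the indices of their groups of rational points. Both
covolumes are therefore equal to $c\,[P:U_1]/[U:U_1]$.
\end{proof}

\section{Recovering a global field}\label{sec:global}

In this section $(k,G,S)$ is a triple of characteristic $p$, and $U$ is a
compact open subgroup of $G(\bA_k^S)$. We are given a finitely generated
subgroup $\Delta\leq U$ whose profinite completion is $U$. We do not assume
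that $\Delta$ has anything to do with $G(k)$. Let $U_1$ be the closure of
$[U,U]$.

\begin{prop}\label{prop:global}
There are a triple $(k',G',S')$ and a local isomorphism $\iota$ from
$(k,G,S)$ to it with the following properties.
\begin{enumerate}
\item The map $\theta=\ad\circ\,\iota|_\Delta$ takes values in
$G'^{\ad}(k')$, and its image is Zariski dense and minimal. The places at
which it is unbounded are those in $S'$.
\item The group $\iota(U)$ is compact and open in $G'(\bA_{k'}^{S'})$. The
group $U_1$ is open in $U$, and $\iota(\Delta\cap U_1)\subset G'(k')$.
\item Every automorphism of $\Delta$, extended to $U$, acts on $\iota(U_1)$
as an automorphism of the triple $(k',G',S')$.
\end{enumerate}
\end{prop}

We construct one candidate for $k'$ from each place of $k$ outside $S$, and
then show that all the candidates coincide.

\subsection{The trace field at one place}\label{sub:trace}
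Fix $w\notin S$ and an algebraic closure $\Omega$ of $k_w$. Over $\Omega$ we
identify $G^{\ad}$ with a split adjoint group $H$ defined over $\bF_p$. Then
\[
\rho=\ad\circ\,\pi_w:\Delta\longrightarrow H(\Omega)
\]
has Zariski dense image. Choose a non-trivial absolutely irreducible
representation $r:H\to\GL_n$ over $\bF_p$; it is a finite morphism. Put
$\chi(\delta)=\tr r(\rho(\delta))$, and let $E_0\subset\Omega$ be the field
generated by $\chi(\Delta)$. Choose a finitely generated $\bF_p$-algebra
$R\subset\Omega$ with $\rho(\Delta)\subset H(R)$, and let $L$ be its field
of fractions.

\begin{lem}\label{lem:trace}
The field $E_0$ is a global field.
\end{lem}

\begin{proof}
It is finitely generated, being a subfield of $L$. The function $\tr r$ is
not constant on $H$, because the highest weight has multiplicity one. As $H$
is connected, $\chi(\Delta)$ is infinite. So it suffices to rule out the
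existence of algebraically independent elements $x_1,x_2\in E_0$.

Suppose that they exist, and extend them to a transcendence basis
$x_1,\dots,x_d$ of $L$. Enlarging $R$ inside $L$, we may assume that it is
integral over $\bF_p[x_1,\dots,x_d,1/g]$ for a non-zero polynomial $g$.
Choose a finite field $\bF$ and a point $a\in\bF^d$ with $g(a)\neq0$. Put
$y_1=a_1+t$, and let $y_2\in a_2+t\bF[[t]]$ be transcendental over $\bF(t)$.
There are uncountably many such $y_2$. For each of them choose
$y_i\in a_i+t\bF[[t]]$, for $i\geq3$, so that $y_1,\dots,y_d$ are
algebraically independent.

The assignment $x_i\mapsto y_i$ extends to an embedding $\epsilon$ of $L$
into a finite extension $F$ of $\bF((t))$. Since $g(y)$ is a unit,
$\epsilon(R)$ lies in the valuation ring of $F$. We count the valuations of
$E_0$ induced by these embeddings in two ways.

Suppose that $y_2$ and $y_2'$ give the same valuation of $\bF_p(x_1,x_2)$.
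Then there is a continuous isomorphism between the closures of
$\bF_p(y_1,y_2)$ and $\bF_p(y_1,y_2')$ that fixes $y_1$ and takes $y_2$ to
$y_2'$. So $y_2$ and $y_2'$ are conjugate over the closure of $\bF_p(y_1)$,
a field over which $\bF((t))$ is finite. Each valuation thus comes from
finitely many $y_2$, and uncountably many valuations occur.

On the other hand, $\epsilon\circ\rho:\Delta\to H(F)$ is bounded and has
Zariski dense image. Since $U=\wh\Delta$, it extends to a local
representation of $U$. By Lemma \ref{lem:localrep},
\[
\epsilon\circ\rho=\varphi\circ\sigma\circ\ad\circ\,\pi_u
\]
for some place $u\notin S$. Extend $\sigma$ to an isomorphism
$\overline{k_u}\to\overline F$ of algebraic closures; it preserves the
valuation rings. Transporting $r\circ\varphi$ by $\sigma^{-1}$ gives a
representation $r'$ of $G^{\ad}$ over $\overline{k_u}$ with
\[
\sigma^{-1}\epsilon(\chi(\delta))=\tr r'(\ad\pi_u(\delta))
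\qquad(\delta\in\Delta).
\]
So the embedding $\sigma^{-1}\epsilon:E_0\to\overline{k_u}$, and with it the
valuation, is determined by $u$ and by the character of $r'$. There are
countably many places and countably many characters. This is a
contradiction.
\end{proof}

\subsection{Global representations}
A \emph{global representation} of $\Delta$ is a homomorphism
$\theta:\Delta\to G'^{\ad}(k')$ with Zariski dense, minimal image, where
$(k',G')$ is a pair over a global field of characteristic $p$. Let $S'$ be
the finite set of places at which it is unbounded. For $v\notin S'$ it
extends to a local representation $\theta_v:U\to G'^{\ad}(k'_v)$, and we put
$j_\theta(v)=w(\theta_v)$.

By Theorem \ref{thm:pink}(3), the last assertion of Lemma
\ref{lem:localrep} applies to $\theta_v$. So there is an isomorphism of
pairs $\iota_v:(k_{j_\theta(v)},G)\to(k'_v,G')$ with
\begin{equation}\label{eq:theta}
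\theta_v=\ad\circ\,\iota_v\circ\pi_{j_\theta(v)}.
\end{equation}

\begin{lem}\label{lem:exist}
Every place $w\notin S$ lies in the image of $j_\theta$ for some global
representation $\theta$.
\end{lem}

\begin{proof}
We keep the notation of \ref{sub:trace}. Let $E_1$ be the quotient of the
finitely generated $E_0$-algebra $E_0[R]$ by a maximal ideal. It is finite
over $E_0$, hence global by Lemma \ref{lem:trace}. Reducing $\rho$ gives a
homomorphism $\theta_1:\Delta\to H(E_1)$ with $\tr(r\circ\theta_1)=\chi$.
Embed $E_1$ in $\Omega$ over $E_0$.

By Burnside's theorem, $r(\rho(\Delta))$ spans $M_n(\Omega)$. The matrix
$(\chi(\delta\delta'))_{\delta,\delta'\in\Delta}$ therefore has rank $n^2$,
and so $r(\theta_1(\Delta))$ spans $M_n(\Omega)$ as well. As the trace form
is non-degenerate, $r(\rho(\delta))\mapsto r(\theta_1(\delta))$ extends to
an automorphism of this algebra. Hence $r\circ\theta_1$ and $r\circ\rho$ are
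conjugate. Comparing dimensions, we see that $\theta_1(\Delta)$ is Zariski
dense in $H$.

The residue field of $\Omega$ is algebraic over $\bF_p$, so the valuation of
$\Omega$ is non-trivial on $E_1$. It defines a place $v_1$. By the conjugacy
just found, $\theta_1$ is bounded at $v_1$, and its continuous extension to
$U$ factors through $\pi_w$. Now use Theorem \ref{thm:pink}(1) to pass to a
minimal model over a subfield $k'\subset E_1$. This gives a global
representation $\theta$, and the place $v$ below $v_1$ satisfies
$j_\theta(v)=w$.
\end{proof}

\begin{lem}\label{lem:unique}
Any two global representations of $\Delta$ differ by an isomorphism of
pairs. For each of them, $j_\theta:V^{k'}\setminus S'\to V^k\setminus S$ is
a bijection.
\end{lem}

\begin{proof}
Suppose that $j_\theta(v_1)=j_\theta(v_2)$ with $v_1\neq v_2$. By
\eqref{eq:theta}, the image of $\theta(\Delta)^\sharp$ in
$G'(k'_{v_1})\times G'(k'_{v_2})$ lies in the graph of
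$\iota_{v_2}\iota_{v_1}^{-1}$. Its closure is then not open, contrary to
Theorem \ref{thm:pink}(3). So $j_\theta$ is injective.

The map $j_\theta$ preserves the orders of residue fields. For every global
field, $\sum_vq_v^{-s}$ is asymptotic to $\log\frac1{s-1}$ as $s\to1^+$. So
the image of $j_\theta$ has Dirichlet density one. If
$\theta':\Delta\to G''^{\ad}(k'')$ is a second global representation, the
images of $j_\theta$ and $j_{\theta'}$ must meet. The graph argument then
shows that $(\theta,\theta')(\Delta)$ is not minimal over $k'\oplus k''$.

Take a model of it, over a subring $E$, that violates minimality. If $E$
were not a field, the model would be a direct sum of models of
$\theta(\Delta)$ and $\theta'(\Delta)$. This is impossible because both are
minimal. So $E$ is a field. Its two projections give models of
$\theta(\Delta)$ and of $\theta'(\Delta)$. By minimality, both projections
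and both isogenies are isomorphisms. Composing them gives an isomorphism of
pairs that carries $\theta$ to $\theta'$.

In particular all the maps $j_\theta$ have the same image. By Lemma
\ref{lem:exist} this image is $V^k\setminus S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
Let $\theta:\Delta\to G'^{\ad}(k')$ be a global representation, and let
$\iota$ be the product of the maps $\iota_v$. Lemma \ref{lem:unique} and
\eqref{eq:theta} give (1). We verify the rank condition on $(k',G',S')$
after proving (2).

For almost all $v$ we have $\theta(\Delta)\subset G'^{\ad}(\cO_v)$, and
hence $\pi_v\iota(U)\subset G'(\cO_v)$. So $\iota(U)$ is a compact subgroup
of $G'(\bA_{k'}^{S'})$. Moreover,
\[
\iota([\Delta,\Delta])=\theta(\Delta)^\sharp\subset G'(k').
\]
The closure of this group is $\iota(U_1)$, and it is open by Theorem
\ref{thm:pink}(3). Thus $\iota(U)$ is open and $U/U_1$ is finite. The group
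$U/U_1$ is the profinite completion of the abelianization of $\Delta$. So
that abelianization is finite, and $\Delta\cap U_1=[\Delta,\Delta]$. This
proves (2). The same argument shows that every subgroup of finite index in
$\Delta$ has finite abelianization.

The group $G'$ is isotropic at each place of $S'$, since $\theta$ is
unbounded there. By (2), the infinite, finitely generated group
$[\Delta,\Delta]$ embeds discretely in $G'_{S'}$, so $S'$ is not empty. If
the sum of the local ranks were $1$, this group would act on a tree with
finite stabilizers, and would be virtually free. Some subgroup of finite
index would then map onto $\bZ$, which we have just excluded. So
$(k',G',S')$ is a triple.

Finally, let $\alpha\in\Aut(\Delta)$. Then $\theta\circ\alpha$ is a global
representation. By Lemma \ref{lem:unique}, $\theta\circ\alpha=
\beta\circ\theta$ for an automorphism $\beta$ of the pair $(k',G')$. As
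$\beta$ preserves $\theta(\Delta)$, it preserves $S'$. Passing to
commutators, we get $\iota\circ\alpha=\beta\circ\iota$ on
$[\Delta,\Delta]$, and by continuity on $U_1$. This proves (3).\qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}
Let $(k,G,S)$ be the triple of $\Gamma$. Fix an open normal subgroup $U$ of
$\wh\Gamma$ and an identification of $U$ with a compact open subgroup of
$G(\bA_k^S)$. Let $U_1$ be the closure of $[U,U]$ and put
$Q=\wh\Gamma/U_1$. These choices do not depend on $\Delta$.

Regard $\Delta$ as a dense subgroup of $\wh\Gamma=\wh\Delta$, and apply
Proposition \ref{prop:global} to $\Delta_0=\Delta\cap U$. We obtain
$(k',G',S')$, $\iota$ and $\theta$, and we see that $Q$ is finite. Put
\[
\Lambda_0=\{u\in U_1:\iota(u)\in G'(k')\}\ \cong\ G'(k')\cap\iota(U_1).
\]
By part (2) of the proposition, $\Lambda_0$ contains $\Delta\cap U_1$. Each
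element of $\Delta$ acts on $\Delta_0$ by conjugation. By part (3) it acts
on $\iota(U_1)$ as an automorphism of the triple, and so it normalizes
$\Lambda_0$. Hence $\Lambda=\Delta\Lambda_0$ is a group with
$\Lambda\cap U_1=\Lambda_0$, and there is an exact sequence
\begin{equation}\label{eq:extension}
1\longrightarrow\Lambda_0\longrightarrow\Lambda\longrightarrow Q
\longrightarrow1.
\end{equation}
In particular $\Lambda\in\cA$. The kernel of $\wh\Lambda\to\wh\Delta$ equals
that of $\wh{\Lambda_0}\to U_1$, which is the congruence kernel of
$(k',G',S')$.

It remains to bound the number of possibilities for $\Lambda$. By Lemmas
\ref{lem:triples} and \ref{lem:open}, there are finitely many possibilities
for $(k',G',S',\iota(U_1))$ up to isomorphism. Fix one of them; it
determines $\Lambda_0$. By Lemma \ref{lem:normalizer}, the outer action
$Q\to\Out(\Lambda_0)$ of \eqref{eq:extension} takes values in a fixed finite
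subgroup. So there are finitely many such actions. The extensions with a
given outer action are classified by $H^2(Q,Z(\Lambda_0))$. This group is
finite, because $\Lambda_0$ is Zariski dense and so has finite centre.\qed

\subsection{Proof of Theorem \ref{thm:genus}}
Keep the notation of \ref{sub:main}, and suppose that $\Delta\in\cA$. We
first show that $\Delta$ has finite index in $\Lambda$. Choose a normal
subgroup $\Delta_1$ of finite index in $\Delta_0$ that lies in $U_1$ and is
an arithmetic subgroup of a triple $(k'',G'',S'')$. By Theorem
\ref{thm:super},
\[
\theta|_{\Delta_1}=\varphi\circ\sigma\circ\ad
\]
for an embedding $\sigma:k''\to k'$ and an isogeny $\varphi$. We use
$\sigma$ to regard $k''$ as a subfield of $k'$.

For $\delta\in\Delta_0$, write $\theta(\delta)=\varphi(g)$, where $g$ is a
point of $G''^{\ad}$ over an algebraic closure. Conjugation by $g$ preserves
$\ad\Delta_1$, which is a Zariski dense set of $k''$-points. So this
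automorphism is defined over $k''$, and $g\in G''^{\ad}(k'')$ because the
group is adjoint. Thus $(k'',G''^{\ad},\varphi)$ is a model of
$\theta(\Delta_0)$.

By minimality, $k''=k'$ and $\varphi$ is an isomorphism. Also $S''=S'$,
since each is the set of places at which $\Delta_1$ is unbounded. Hence
$\iota(\Delta_1)$ is an arithmetic subgroup of $(k',G',S')$, and
$[\Lambda:\Delta]$ is finite.

Now $\wh\Delta$ is an open subgroup of index $[\Lambda:\Delta]$ in
$\wh\Lambda$, and the map $\wh\Lambda\to\wh\Delta$ is the identity on it. So
$[\Lambda:\Delta]$ is the order of the congruence kernel of $\Lambda$. There
are finitely many possibilities for $\Lambda$. Each is finitely generated,
and so has finitely many subgroups of this index. Therefore
$g(\cA,\Gamma)$ is finite.\qed

\subsection{Proof of Corollary \ref{cor:SLn}}
Here $\wh\Delta\cong U=\prod_{w\neq\infty}\SL_n(\cO_w)$, and $U_1=U$ because
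$\SL_n(\bF_q[t])$ is perfect. Proposition \ref{prop:global} embeds $\Delta$
in $G'(k')\cap\iota(U)$. By Lemma \ref{lem:zeta}, the field $k'$ has genus
zero and constant field $\bF_q$, and $S'$ consists of one rational place. We
may take $k'=\bF_q(t)$ and $S'=\{\infty\}$.

The group $G'$ is split at every finite place. By Chebotarev's theorem it is
an inner form $\SL_1(D)$. The algebra $D$ is split at every finite place,
and hence split by the reciprocity law. So $G'=\SL_n$.

Each component of $\iota(U)$ is the stabilizer of an $\cO_v$-lattice, which
we may take to be the standard one for almost all $v$. These lattices are
the completions of a single $\bF_q[t]$-lattice, which is free. After
conjugation in $\GL_n(k')$ we therefore have
$\iota(U)=\prod_{v\neq\infty}\SL_n(\cO_v)$. Then $\iota$ embeds $\Delta$ in
$\SL_n(\bF_q[t])$, and both groups have profinite completion
$\iota(U)$.\qed

\end{document}
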